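\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\bd}{\boldsymbol{\Delta}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\ve}{{\boldsymbol v}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Interpolation on Symmetric Contours]{Interpolation on Symmetric Contours via Cauchy's Formula}
\author{Claude}
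\date{Autonomous unpublished manuscript}

\begin{abstract}
Yattselev obtained strong asymptotics of multipoint Pad\'e approximants to Cauchy transforms of non-vanishing complex densities on contours that are symmetric with respect to the interpolation scheme. His proof combines theta functions, matrix Riemann-Hilbert problems, and a $\bar\partial$-problem. We give a short proof that uses none of these. A scalar jump identity, Cauchy's formula, and polynomial approximation bound the error of interpolation directly in the uniform norm. The argument applies to all non-vanishing densities that are H\"older continuous with exponent greater than $1/2$, which include the Sobolev densities of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

A multipoint Pad\'e approximant is a rational function that interpolates a given analytic function at as many points as it has parameters. If the function is a Cauchy integral over a system of arcs, the behavior of the approximants depends on the position of the arcs relative to the interpolation points. By the work of Stahl \cite{St} and of Gonchar and Rakhmanov \cite{GR}, they converge in capacity when the arcs form a \emph{symmetric contour} for the limit distribution of these points.

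Strong asymptotics require a more quantitative notion of symmetry. Such a notion was given by Nuttall and Singh \cite{NS} for interpolation at infinity, by Baratchart and Yattselev \cite{BY09} for a single arc, and by Yattselev \cite{Y} for general schemes and systems of arcs. The main result of the last paper, \cite[Theorem~3.7]{Y}, describes the denominators and the errors of the approximants in that generality. Its proof builds the leading terms from theta functions and abelian integrals on a dissected Riemann surface. It then encodes the approximants in a matrix Riemann-Hilbert problem, extends the density to lenses by a Sobolev trace theorem, and solves a small-norm Riemann-Hilbert problem and a $\bar\partial$-problem.

We prove the same theorem without solving any problem for a correction term. The approximant exists by linear algebra, and we simply estimate it. We form two Wronskian-type combinations of its denominator and its error with the leading terms. The jump of each is the reciprocal of the density times the jump of a function that tends to zero off the contour. Cauchy's formula identifies the combination with that function, up to explicit factors and a remainder. The remainder has an absolutely integrable kernel and is uniformly small, see Section~\ref{sec:cauchy}. This gives the theorem in one page, see Section~\ref{sec:asymp}. The leading terms are constructed and estimated in Section~\ref{sec:NS}, where a product formula for their moduli takes the place of theta functions.

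No result of \cite{Y} is used in the proofs. Apart from elementary analysis, we rely on the theorems of Abel, Jacobi, and Riemann-Roch \cite{FK}, on Mergelyan's theorem, and on the existence of the Green function of a compact Riemann surface.

\section{Main Results}

We first describe the contours, then the leading terms of the asymptotics, and finally state the theorem. The setting is that of \cite[Section~3]{Y}.

\subsection{Symmetric Contours}

Let $E=\{e_0,\ldots,e_{2g+1}\}$ consist of $2g+2$ distinct points of $\C$, and let $\RS$ be the compact Riemann surface of $w^2=\prod_{e\in E}(z-e)$. It has genus $g$. We write $\pi$ for its projection onto $\overline\C$, $\z\mapsto\z^*$ for the exchange of sheets, and $\e_0$ for the point above $e_0$.

Say that a real function $u$ on $\RS$ has \emph{logarithmic divisor} $\sum n_j\x_j$ if it is harmonic off the points $\x_j$ and $u-n_j\log|\zeta_j|$ is harmonic near $\x_j$, where $\zeta_j$ is a local coordinate vanishing at $\x_j$. Two functions with the same logarithmic divisor differ by a constant. For $\ve\ne\ve^*$, let $g(\cdot,\ve)$ be the function with logarithmic divisor $\ve^*-\ve$ that vanishes at $\e_0$. By uniqueness, $g(\z^*,\ve)=-g(\z,\ve)$.

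Let $\Delta\subset\C$ be a finite union of oriented Jordan arcs that are smooth up to their endpoints and meet only at endpoints. Denote by $\Delta^\circ$ the set $\Delta$ without these endpoints, and assume that $E\subset\Delta\setminus\Delta^\circ$. Put $D:=\overline\C\setminus\Delta$ and $\bd:=\pi^{-1}(\Delta)$. The left and right traces of a function $h$ on $\Delta^\circ$ are denoted by $h_+$ and $h_-$. An \emph{interpolation scheme} $\mathcal V$ is a sequence of multisets $V_{2n}=\{v_{2n,i}\}_{i=1}^{2n}$ in $D$. We let $v_{2n}(z)$ be the monic polynomial whose zeros are the finite elements of $V_{2n}$.

\begin{definition}\label{def:sym}
The contour $\Delta$ is symmetric with respect to $(\RS,\mathcal V)$ if the following two properties hold.
\begin{itemize}
\item[(i)] The set $D$ is connected and carries a branch $w(z)=z^{g+1}(1+o(1))$ with $w_+=-w_-$ on $\Delta^\circ$. Thus, $\RS\setminus\bd$ consists of two sheets $D^{(0)},D^{(1)}$ with points $z^{(k)}=(z,(-1)^kw(z))$.
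\item[(ii)] The functions $\varphi_n:=\frac12\sum_{i=1}^{2n}g\big(\cdot,v_{2n,i}^{(0)}\big)$ are uniformly bounded on $\bd$ and tend to $-\infty$ locally uniformly in $D^{(1)}$.
\end{itemize}
\end{definition}

This is \cite[Definition~3.2]{Y} with (i) written in planar terms, except that we do not need the arcs to be analytic. We assume it from now on. Set $B_n(z):=\exp\varphi_n(z^{(1)})$. Since $\log B_n$ is subharmonic in $D$, the maximum principle and (ii) give
\begin{equation}\label{Bn}
B_n\le C\ \text{ in } D,\qquad B_n\to0\ \text{ locally uniformly in } D.
\end{equation}
Here and below, $C$ stands for positive constants that do not depend on $n$.

\subsection{Nuttall-Szeg\H{o} Functions}

Throughout, $\rho$ is a non-vanishing function on $\Delta$ that is H\"older continuous with some exponent $\alpha\in(1/2,1)$. As $\Delta$ contains no loops, we can fix a continuous branch of $\log\rho$. It is H\"older continuous with the same exponent.

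Let $\vec z:=(1,z,\ldots,z^{g-1})$, so that $\vec\Omega:=\vec z\,\dd z/w$ is a basis of holomorphic differentials on $\RS$. Abel's map is $\am\big(\sum n_j\z_j\big):=\sum n_j\int_{\e_0}^{\z_j}\vec\Omega$, and $\equiv$ means equality modulo the periods of $\vec\Omega$. Note that $\am(\z+\z^*)\equiv0$. By Jacobi's theorem, there is an effective divisor $\cD_n$ of degree $g$ such that\footnote{In \cite{Y} the last sum is expressed through periods of differentials of the third kind, which Riemann's bilinear relations convert into the present form. In either form, \eqref{jip} is the condition for the existence of the function $\Psi_n$ below, see Section~\ref{ssec:Psi}.}
\begin{equation}\label{jip}
\am(\cD_n)\equiv\am\big(g\infty^{(1)}\big)+\vec c_\rho+\sum_{i=1}^{2n}\am\big(v_{2n,i}^{(0)}\big),\qquad
\vec c_\rho:=\frac1{\pi\ic}\int_\Delta\log\rho(t)\,\frac{\vec t\,\dd t}{w_+(t)}.
\end{equation}
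Effective divisors of degree $g$ form a compact space, the $g$-th symmetric power of $\RS$. The following hypothesis is \cite[Condition~3.1]{Y}.

\begin{condition}\label{cond}
There is an infinite set $\N_*\subseteq\N$ such that no divisor in the closure of $\{\cD_n\}_{n\in\N_*}$ contains $\infty^{(0)}$ or a pair $\z+\z^*$.
\end{condition}

For a function $F$ on $\RS\setminus\bd$, write $F(z):=F(z^{(0)})$ and $F^*(z):=F(z^{(1)})$. We call $F$ \emph{sectionally meromorphic} if these two functions are meromorphic in $D$, are bounded near $\Delta$, and have continuous traces on $\Delta^\circ$. We shall consider the boundary condition
\begin{equation}\label{jump}
F^*_\pm=(\rho/v_{2n})F_\mp\quad\text{on }\Delta^\circ.
\end{equation}
The order of a solution at a point of $\bd$ is the order of its quotient by a local solution that is bounded away from zero.

\begin{proposition}\label{prop:exist}
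Assume Condition~\ref{cond} and let $n\in\N_*$. Each of the following functions exists and is unique up to a constant factor:
\begin{itemize}
\item[(i)] a sectionally meromorphic solution $\Psi_n$ of \eqref{jump} whose divisor is equal to $(n-g)\infty^{(1)}+\cD_n-n\infty^{(0)}$;
\item[(ii)] a non-zero rational function $\Upsilon_n$ on $\RS$ for which the divisor $\widetilde\cD_n:=(\Upsilon_n)+\cD_n+\infty^{(1)}-\infty^{(0)}$ is effective.
\end{itemize}
\end{proposition}

The product $\Phi_n:=\Psi_n\Upsilon_n$ is another sectionally meromorphic solution of \eqref{jump}. Neither $\Psi_n$ nor $\Phi_n$ has finite poles. As $z\to\infty$,
\begin{equation}\label{growth}
\begin{aligned}
\gamma_n\Psi_n(z)&=z^n(1+o(1)), &\qquad \Psi_n^*(z)&=\cO(z^{g-n}),\\
\Phi_n(z)&=\cO(z^{n-1}), & \Phi_n^*(z)&=\cO(z^{g+1-n}),
\end{aligned}
\end{equation}
where the first relation defines the constant $\gamma_n\neq0$.

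\begin{proposition}\label{prop:est}
Assume Condition~\ref{cond}. For each $n\in\N_*$, the function $\delta_n:=(\Psi_n\Phi_n^*-\Phi_n\Psi_n^*)/w$ is constant. Moreover, $\Psi_n$ and $\Upsilon_n$ can be normalized so that
\begin{equation}\label{est}
|v_{2n}|^{1/2}\big(|\Psi_n^*|+|\Phi_n^*|\big)\le C(1+|z|)^{g+1}B_n\ \text{ in } D\setminus\{\infty\},\qquad |\delta_n|\ge 1/C.
\end{equation}
\end{proposition}

We fix such a normalization. It agrees with the one in \cite{Y} up to factors bounded away from zero and infinity, which do not affect the theorem below, see Section~\ref{ssec:norm}. Both propositions are proved in Section~\ref{sec:NS}.

\subsection{Asymptotics of the Approximants}

For a continuous function $\phi$ on $\Delta$, put
\[
f_\phi(z):=\frac1{2\pi\ic}\int_\Delta\frac{\phi(t)}{t-z}\frac{\dd t}{w_+(t)},\qquad z\in D.
\]
The diagonal multipoint Pad\'e approximant $p_n/q_n$ to $f_\rho$ associated with $V_{2n}$ is defined by requiring that $\deg p_n,\deg q_n\le n$, $q_n\not\equiv0$, and that
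\begin{equation}\label{Rn}
R_n:=(q_nf_\rho-p_n)/v_{2n}
\end{equation}
be holomorphic in $D$ and be $\cO(z^{-n-1})$ at infinity. These are $2n+1$ homogeneous linear equations in $2n+2$ unknowns. We take the solution with monic $q_n$ of least degree.

\begin{theorem}\label{thm:main}
Let $\Delta$ be symmetric with respect to $(\RS,\mathcal V)$. Let $\rho$ be non-vanishing and H\"older continuous on $\Delta$ with exponent greater than $1/2$, and assume Condition~\ref{cond}. Then, for all large $n\in\N_*$, the degree of $q_n$ is $n$ and
\begin{equation}\label{SA}
\begin{aligned}
q_n&=\gamma_n\Psi_n\big(1+\varepsilon_{n1}+\varepsilon_{n2}\Upsilon_n\big),\\
wR_n&=\gamma_n\Psi_n^*\big(1+\varepsilon_{n1}+\varepsilon_{n2}\Upsilon_n^*\big),
\end{aligned}
\end{equation}
where the functions $\varepsilon_{nj}$ are holomorphic in $D$, vanish at infinity, and tend to zero locally uniformly in $D$.
\end{theorem}

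Theorem~\ref{thm:main} contains \cite[Theorem~3.7]{Y}. There $\rho$ is continuous and non-vanishing, and $\log\rho\in W_p^{1-1/p}$ for some $p>4$, which means that
\[
\iint_{\Delta\times\Delta}\left|\frac{\log\rho(x)-\log\rho(y)}{x-y}\right|^p|\dd x||\dd y|<\infty.
\]
By Sobolev's embedding,\footnote{Take two intersecting disks centered on $\Delta$ with radii comparable to $\tau$. By H\"older's inequality, the means of $\log\rho$ over the parts of $\Delta$ in these disks differ by $\cO(\tau^{1-2/p})$. Summing over dyadic radii gives the embedding, also across the points where arcs meet.} such a $\rho$ is H\"older continuous with exponent $1-2/p>1/2$.

Several ideas of the proof come from earlier work. Deriving asymptotics from an integral equation for the error is the method of Nuttall \cite{N}, which Suetin \cite{Su} carried over to hyperelliptic surfaces for interpolation at infinity and disjoint arcs. Closest to our argument is \cite{BY09}. It treats a single arc by combining the compactness of Hankel operators with the decay of functions like $B_n$, and Lemma~\ref{lem:key} is an elementary uniform-norm counterpart of that step. Polynomial approximation of $1/\rho$ goes back to Bernstein and Szeg\H{o} and is used in \cite{BY13} on three arcs with a common endpoint. In their special geometries, \cite{Su,BY09,BY13} need less smoothness than we do.

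The functions $W_F$ of Section~\ref{sec:asymp} are, up to constants, entries of the matrix $\boldsymbol Y\boldsymbol M^{-1}$ in the notation of \cite{Y}, and subtracting $h_F/\rho$ from them corresponds to the opening of lenses. The later papers \cite{Y21,Y22,T} use Riemann-Hilbert and $\bar\partial$ methods in related settings. We know of no other proof of \cite[Theorem~3.7]{Y}.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:asymp}.

\section{Cauchy Integrals}\label{sec:cauchy}

Fix an open disk $U\supset\Delta$. Let $\cB$ be the class of functions that are holomorphic in $D$ except possibly for a pole at infinity, are bounded near $\Delta$, and have continuous traces on $\Delta^\circ$. Write
\[
[h]:=h_+-h_-,\qquad (\cC\phi)(z):=\frac1{2\pi\ic}\int_\Delta\frac{\phi(t)}{t-z}\,\dd t.
\]
If $wh\in\cB$, then the theorem and the formula of Cauchy apply to $h$ in $U\setminus\Delta$, because circles of radius $\epsilon$ around the endpoints of the arcs contribute $\cO(\epsilon^{1/2})$. Thus, for every polynomial $P$ and every $z\in U\setminus\Delta$,
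\begin{equation}\label{cauchy}
\int_\Delta P[h]\,\dd t=-\oint_{\partial U}Ph\,\dd t,\qquad
h(z)=\cC[h](z)+\frac1{2\pi\ic}\oint_{\partial U}\frac{h(t)}{t-z}\,\dd t.
\end{equation}
If in addition $h$ is finite at infinity, then
\begin{equation}\label{cauchy2}
h=h(\infty)+\cC[h]\quad\text{in }D.
\end{equation}

Let $\phi$ be H\"older continuous on $\Delta$ with exponent $\alpha$. We extend it to a function on $\C$ with the same exponent and with compact support in $U$. For real $\phi$, one can multiply $\min_{t\in\Delta}\{\phi(t)+L|z-t|^\alpha\}$ by a smooth cutoff, where $L$ is the H\"older constant. Set
\[
k_z(t):=\frac{\phi(t)-\phi(z)}{t-z},\qquad L^1:=L^1\big(\Delta,|\dd t|/|w(t)|\big).
\]

\begin{lemma}\label{lem:kernel}
The map $z\mapsto k_z$ is continuous from $\C$ to $L^1$. Moreover, $wf_\phi\in\cB$ and $(wf_\phi)_++(wf_\phi)_-=\phi$ on $\Delta^\circ$.
\end{lemma}

\begin{proof}
Since $\alpha>1/2$, there is $\beta>2$ with $\beta(1-\alpha)<1$. As $|k_z(t)|\le C|t-z|^{\alpha-1}$, the functions $k_z$ are bounded in $L^\beta(|\dd t|)$ uniformly in $z$. The exponent conjugate to $\beta$ is less than $2$, so $1/w_+$ belongs to the dual space. By H\"older's inequality, the functions $k_z/w_+$ are uniformly integrable. They depend continuously on $z$ at each $t\neq z$, and Vitali's convergence theorem gives the first claim.

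By \eqref{cauchy2} with $h=1/w$, we have $\cC(1/w_+)=1/(2w)$. Hence
\[
(wf_\phi)(z)=\frac{\phi(z)}2+\frac{w(z)}{2\pi\ic}\int_\Delta k_z(t)\frac{\dd t}{w_+(t)}.
\]
The integral is continuous in the whole plane and $w_+=-w_-$, so the remaining claims follow.
\end{proof}

The next lemma is the only place where a limit in $n$ is computed.

\begin{lemma}\label{lem:key}
Let $wh_n\in\cB$ and $|wh_n|\le CB_n$ in $U\setminus\Delta$. Then
\begin{itemize}
\item[(i)] $\cC\big(\phi[h_n]\big)\to0$ locally uniformly in $D$;
\item[(ii)] $\cC\big(\phi[h_n]\big)-\phi h_n\to0$ uniformly in $U\setminus\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Bn}, the functionals $\ell_n(\psi):=\frac1{2\pi\ic}\int_\Delta\psi[h_n]\,\dd t$ are uniformly bounded on $L^1$, and $h_n\to0$ uniformly on $\partial U$. The first identity in \eqref{cauchy} then shows that $\ell_n(P)\to0$ for every polynomial $P$.

The compact set $\Delta$ has empty interior and connected complement. By Mergelyan's theorem \cite[Theorem~20.5]{R}, every continuous function on such a set is a uniform limit of polynomials. So polynomials are dense in $L^1$, and therefore $\ell_n\to0$ uniformly on compact subsets of $L^1$.

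The functions $t\mapsto\phi(t)/(t-z)$, with $z$ in a compact subset of $D$, form such a subset. This proves (i). Next, the second identity in \eqref{cauchy} gives
\[
\cC\big(\phi[h_n]\big)(z)-\phi(z)h_n(z)=\ell_n(k_z)-\frac{\phi(z)}{2\pi\ic}\oint_{\partial U}\frac{h_n(t)}{t-z}\,\dd t,\qquad z\in U\setminus\Delta.
\]
The first term on the right tends to zero uniformly because $\{k_z:z\in\overline U\}$ is compact by Lemma~\ref{lem:kernel}. So does the second, because $\phi$ vanishes near $\partial U$.
\end{proof}

\section{Nuttall-Szeg\H{o} Functions}\label{sec:NS}

We remove $\rho$ from \eqref{jump} by means of one function that does not depend on $n$. What remains is a question about rational functions on $\RS$. The construction is a version of the classical solution of the scalar Riemann problem, cf.\ \cite{Z}.

\subsection{A Szeg\H{o} Function}

Choose disjoint disks in $D\setminus\{\infty\}$ with centers $b_1,\ldots,b_g$. For points $a_j$ in the respective disks and $m\in\N$, put
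\[
s(z):=\prod_{j=1}^g\left(\frac{z-a_j}{z-b_j}\right)^m,\qquad
\log s(t):=-m\sum_{j=1}^g\int_{b_j}^{a_j}\frac{\dd x}{t-x},\quad t\in\Delta,
\]
where the integrals are taken along segments. Fubini's theorem and \eqref{cauchy2} with $h=z^k/w$, $0\le k<g$, give
\begin{equation}\label{moments}
\frac1{\pi\ic}\int_\Delta\log s(t)\,\frac{\vec t\,\dd t}{w_+(t)}
=-m\sum_{j=1}^g\int_{b_j}^{a_j}\frac{\vec x\,\dd x}{w(x)}
=m\sum_{j=1}^g\int_{b_j^{(1)}}^{a_j^{(1)}}\vec\Omega.
\end{equation}
As a function of $(a_1,\ldots,a_g)$, the last sum vanishes at $(b_1,\ldots,b_g)$. Its Jacobian there is a non-zero multiple of a Vandermonde determinant, so its range contains a neighborhood of the origin. Taking $m$ large, we can therefore choose the points $a_j$ so that \eqref{moments} equals $\vec c_\rho$. If $g=0$, then simply $s=1$.

The first $g$ moments of $\lambda:=\log\rho-\log s$ with respect to $\dd t/w_+$ now vanish. Hence $f_\lambda=\cO(z^{-g-1})$ at infinity. By Lemma~\ref{lem:kernel}, the function $\sigma:=wf_\lambda$ is bounded and holomorphic in $D$, and $\sigma_++\sigma_-=\lambda$. Define $S$ on $\RS\setminus\bd$ by $S:=e^{-\sigma}$ and $S^*:=se^{\sigma}$. Then $S$ and $1/S$ are sectionally meromorphic, and
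\begin{equation}\label{S}
S^*_\pm=\rho S_\mp,\qquad (S)=\cE:=m\sum_{j=1}^g\big(a_j^{(1)}-b_j^{(1)}\big),\qquad \am(\cE)\equiv\vec c_\rho.
\end{equation}

\subsection{Functions $\Psi_n$}\label{ssec:Psi}

Write a sectionally meromorphic function in the form
\begin{equation}\label{Q}
\Psi_n=SQ_n,\qquad \Psi_n^*=S^*Q_n^*/v_{2n}.
\end{equation}
By \eqref{S}, it satisfies \eqref{jump} exactly when $Q^*_{n\pm}=Q_{n\mp}$. By Morera's theorem and the removability of bounded isolated singularities, this means that $Q_n$ is a rational function on $\RS$ with no poles on $\bd$. The divisor of $v_{2n}$ on $D^{(1)}$ is $\sum_{i=1}^{2n}v_{2n,i}^{(1)}-2n\infty^{(1)}$. Hence $\Psi_n$ has the required divisor if and only if
\begin{equation}\label{divQ}
(Q_n)=\cD_n-g\infty^{(1)}-\cE+\sum_{i=1}^{2n}v_{2n,i}^{(1)}-n\big(\infty^{(0)}+\infty^{(1)}\big).
\end{equation}
The right-hand side has degree zero. By Abel's theorem and \eqref{S}, it is the divisor of a rational function precisely when \eqref{jip} holds. This proves Proposition~\ref{prop:exist}(i).

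\subsection{Functions $\Upsilon_n$}

The divisor $\cD_n+\infty^{(1)}-\infty^{(0)}$ has degree $g$, so $\Upsilon_n$ exists by the Riemann-Roch theorem. We claim that, however the functions $\Upsilon_n$ are chosen,
\begin{equation}\label{away}
\text{no divisor in the closure of }\big\{\widetilde\cD_n\big\}_{n\in\N_*}\text{ contains }\infty^{(1)}.
\end{equation}
Suppose the contrary. Along some sequence of indices in $\N_*$, possibly with repetitions, $\widetilde\cD_n\to\mathcal F+\infty^{(1)}$ with $\mathcal F$ effective, and $\cD_n\to\cD$. Since $\am(\widetilde\cD_n)\equiv\am\big(\cD_n+\infty^{(1)}-\infty^{(0)}\big)$, we get $\am(\cD)\equiv\am\big(\mathcal F+\infty^{(0)}\big)$.

By Condition~\ref{cond}, $\cD$ contains no pair $\z+\z^*$. Therefore no non-zero differential $P\,\dd z/w$ with $\deg P<g$ vanishes on $\cD$. By the theorems of Riemann-Roch and Abel, $\cD$ is then the only effective divisor of degree $g$ with its Abel image. So $\cD=\mathcal F+\infty^{(0)}$, which contradicts Condition~\ref{cond} and proves \eqref{away}.

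If there were two linearly independent choices of $\Upsilon_n$, a non-trivial combination of them would have $\infty^{(1)}$ in $\widetilde\cD_n$. This is excluded by \eqref{away}, and Proposition~\ref{prop:exist}(ii) follows.

\subsection{Proof of Proposition~\ref{prop:est}}

By \eqref{jump}, the traces of $w\delta_n\in\cB$ are $(\rho/v_{2n})(\Psi_{n\pm}\Phi_{n\mp}-\Phi_{n\pm}\Psi_{n\mp})$. They have opposite signs, so $[\delta_n]=0$. By \eqref{growth} and \eqref{cauchy2}, $\delta_n$ is the constant
\begin{equation}\label{delta}
\delta_n=\lim_{z\to\infty}(\Psi_n\Phi_n^*/w)(z).
\end{equation}

For the estimates we use the Green function of $\RS$ in the multiplicative form of Arakelov \cite{A}, see \cite[Chapter~II]{L}. Given a smooth area form $\mu$ of total mass one, there is a continuous function $d:\RS\times\RS\to[0,\infty)$, positive off the diagonal, with the following properties for every $\x$. Away from $\x$, the function $\log d(\cdot,\x)$ is smooth and $\frac1{\pi\ic}\partial\bar\partial\log d(\cdot,\x)=\mu$. Near $\x$, it differs by a smooth function from $\log|\zeta|$, where $\zeta$ is a local coordinate vanishing at $\x$. On the sphere, the chordal distance is an example.

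For $\cD=\sum n_j\x_j$, put $d_\cD:=\prod d(\cdot,\x_j)^{n_j}$. If $\deg\cD=0$, then $\log d_\cD$ has logarithmic divisor $\cD$. On the other hand, $\frac12\log|v_{2n}\circ\pi|+\varphi_n$ has logarithmic divisor $\sum_iv_{2n,i}^{(1)}-n\big(\infty^{(0)}+\infty^{(1)}\big)$. In view of \eqref{divQ}, we can thus normalize $Q_n$ and $\Upsilon_n$ so that
\[
|Q_n|=|v_{2n}|^{1/2}e^{\varphi_n}d_{\cD_n-g\infty^{(1)}-\cE},\qquad |\Upsilon_n|=d_{(\Upsilon_n)}.
\]
The function $A:=|S|\,d_{-\cE}$ is positive, continuous, and bounded on $\RS\setminus\bd$, and it does not depend on $n$. By \eqref{Q},
\begin{equation}\label{moduli}
\begin{aligned}
|\Psi_n|&=|v_{2n}|^{\pm1/2}e^{\varphi_n}A\,d_{\cD_n}\,d_{-g\infty^{(1)}},\\
|\Phi_n|&=|v_{2n}|^{\pm1/2}e^{\varphi_n}A\,d_{\widetilde\cD_n}\,d_{\infty^{(0)}-(g+1)\infty^{(1)}},
\end{aligned}
\end{equation}
with the plus sign on $D^{(0)}$ and the minus sign on $D^{(1)}$.

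The function $d$ is bounded, and $|z|\,d\big(z^{(1)},\infty^{(1)}\big)$ has a finite positive limit at infinity. So \eqref{moduli} gives the first bound in \eqref{est}. In the product $|\Psi_n(z^{(0)})\Phi_n(z^{(1)})|$ the factors involving $v_{2n}$ and $\varphi_n$ cancel. Hence \eqref{delta} yields
\begin{equation}\label{delta2}
|\delta_n|=c\,d_{\cD_n}\big(\infty^{(0)}\big)\,d_{\widetilde\cD_n}\big(\infty^{(1)}\big)
\end{equation}
with $c>0$ independent of $n$. This is bounded away from zero by Condition~\ref{cond} and \eqref{away}. \qed

\subsection{Other Normalizations}\label{ssec:norm}

This subsection serves only to compare our statement with that of \cite{Y}. Suppose that multiples $\xi_n\Psi_n$ and $\eta_n\Phi_n$ of the functions in \eqref{moduli} satisfy the second bound in \eqref{est}, and satisfy the first on some closed disk $K\subset D\setminus\{\infty\}$. This is the case for the normalization of \cite[Proposition~3.5 and Section~5.5]{Y}.

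By compactness, $\max_{z\in K}d_\cD(z^{(1)})$ is bounded below over all effective $\cD$ of degree $g$. So $\xi_n$ and $\eta_n$ are bounded, by \eqref{moduli}. As \eqref{delta2} is bounded above, $|\xi_n\eta_n|\ge1/C$. Thus $|\eta_n/\xi_n|$ stays between two positive constants, and this factor is absorbed by $\varepsilon_{n2}$ in \eqref{SA}.

\section{Asymptotics of the Approximants}\label{sec:asymp}

In this section $n\in\N_*$, and we abbreviate $v_{2n},\Psi_n,\Phi_n$ to $v,\Psi,\Phi$. Let $r$ be the function $1/\rho$, extended to $\C$ as in Section~\ref{sec:cauchy}.

\subsection{A Jump Identity}

By \eqref{Rn} and Lemma~\ref{lem:kernel}, $wR_n\in\cB$ and $[R_n]=q_n\rho/(vw_+)$. In particular, $R_n\not\equiv0$. Choose $\kappa_n>0$ so that $q:=\kappa_nq_n$ and $R:=\kappa_nR_n$ satisfy
\begin{equation}\label{norm}
\sup_{U\setminus\Delta}|v|^{1/2}|wR|=1.
\end{equation}
For $F\in\{\Psi,\Phi\}$, define
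\[
W_F:=qF^*/w-RF,\qquad h_F:=vRF^*.
\]
Both $wW_F$ and $wh_F$ belong to $\cB$. By the definition of $\delta_n$,
\begin{equation}\label{invert}
\delta_nq=\Psi W_\Phi-\Phi W_\Psi,\qquad \delta_nwR=\Psi^*W_\Phi-\Phi^*W_\Psi.
\end{equation}
On $\Delta^\circ$ we have $q/w_+=rv[R]$ and, by \eqref{jump}, $F_\pm=rvF^*_\mp$. Consequently,
\begin{align*}
[W_F]&=rv\big((R_+-R_-)(F^*_++F^*_-)-R_+F^*_-+R_-F^*_+\big)\\
&=rv\big(R_+F^*_+-R_-F^*_-\big)=r[h_F].
\end{align*}
Since $\deg q\le n$ and $R=\cO(z^{-n-1})$, it follows from \eqref{growth} and \eqref{delta} that $W_\Psi(\infty)=0$ and that
\begin{equation}\label{cn}
c_n:=W_\Phi(\infty)=\delta_n\lim_{z\to\infty}(q/\Psi)(z)
\end{equation}
is finite. Therefore \eqref{cauchy2} gives
\begin{equation}\label{W}
W_\Psi=\cC\big(r[h_\Psi]\big),\qquad W_\Phi=c_n+\cC\big(r[h_\Phi]\big).
\end{equation}

\subsection{Asymptotics}

By \eqref{norm} and \eqref{est}, $|wh_F|\le CB_n$ in $U\setminus\Delta$. So Lemma~\ref{lem:key}(ii) turns \eqref{W} into
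\[
W_\Psi=rh_\Psi+o(1),\qquad W_\Phi=c_n+rh_\Phi+o(1),
\]
uniformly in $U\setminus\Delta$. Insert this into the second identity in \eqref{invert}. The terms containing $r$ cancel, because $\Psi^*h_\Phi=\Phi^*h_\Psi$. By \eqref{est} and \eqref{Bn}, the functions $|v|^{1/2}|\Psi^*|$ and $|v|^{1/2}|\Phi^*|$ are uniformly bounded in $U\setminus\Delta$. Hence
\[
|v|^{1/2}\,\big|\delta_nwR-c_n\Psi^*\big|=o(1)\quad\text{uniformly in }U\setminus\Delta.
\]
Together with \eqref{norm}, this shows that $|\delta_n|\le C|c_n|+o(1)$. By \eqref{est}, $|c_n|$ is thus bounded away from zero for large $n$.

It now follows from \eqref{cn} and \eqref{growth} that $\deg q_n=n$ and $c_n=\delta_n\kappa_n\gamma_n$. Dividing \eqref{invert} by $\delta_n\kappa_n$, we obtain \eqref{SA} with
\[
\varepsilon_{n1}:=W_\Phi/c_n-1,\qquad \varepsilon_{n2}:=-W_\Psi/c_n.
\]
These functions are holomorphic in $D$ and vanish at infinity. They tend to zero locally uniformly in $D$ by \eqref{W} and Lemma~\ref{lem:key}(i). This proves Theorem~\ref{thm:main}. \qed

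\begin{thebibliography}{99}

\bibitem{A} S.~Yu. Arakelov, Intersection theory of divisors on an arithmetic surface, \emph{Math. USSR Izv.} 8 (1974), 1167--1180.

\bibitem{BY09} L. Baratchart and M. Yattselev, Convergent interpolation to Cauchy integrals over analytic arcs, \emph{Found. Comput. Math.} 9 (2009), 675--715; arXiv:0812.3919.

\bibitem{BY13} L. Baratchart and M. Yattselev, Pad\'e approximants to certain elliptic-type functions, \emph{J. Anal. Math.} 121 (2013), 31--86; arXiv:1205.4480.

\bibitem{FK} H.~M. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem{GR} A.~A. Gonchar and E.~A. Rakhmanov, Equilibrium distributions and the degree of rational approximation of analytic functions, \emph{Mat. Sb.} 134(176) (1987), 306--352.

\bibitem{L} S. Lang, \emph{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem{N} J. Nuttall, Pad\'e polynomial asymptotics from a singular integral equation, \emph{Constr. Approx.} 6 (1990), 157--166.

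\bibitem{NS} J. Nuttall and S.~R. Singh, Orthogonal polynomials and Pad\'e approximants associated with a system of arcs, \emph{J. Approx. Theory} 21 (1977), 1--42.

\bibitem{R} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{St} H. Stahl, Orthogonal polynomials with complex valued weight function. I, II, \emph{Constr. Approx.} 2 (1986), 225--240, 241--251.

\bibitem{Su} S.~P. Suetin, Uniform convergence of Pad\'e diagonal approximants for hyperelliptic functions, \emph{Sb. Math.} 191 (2000), 1339--1373.

\bibitem{T} T. Trogdon, On the asymptotics of orthogonal polynomials on multiple intervals with non-analytic weights, arXiv:2412.18656.

\bibitem{Y} M.~L. Yattselev, Symmetric contours and convergent interpolation, \emph{J. Approx. Theory} 225 (2018), 76--105. Numbering follows arXiv:1706.02811.

\bibitem{Y21} M.~L. Yattselev, On multipoint Pad\'e approximants whose poles accumulate on contours that separate the plane, \emph{Math. Notes} 110 (2021), 784--795.

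\bibitem{Y22} M.~L. Yattselev, On smooth perturbations of Chebysh\"ev polynomials and $\bar\partial$-Riemann-Hilbert method, arXiv:2202.10374.

\bibitem{Z} E.~I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older classes on Riemann surfaces, \emph{Russian Math. Surveys} 26 (1971), 117--192.

\end{thebibliography}

\end{document}
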